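# A short proof of Pisier's answer to Grønbæk's question

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F(X)$ be the norm closure of the finite rank operators on a Banach space $X$. Pisier showed that the product map $F(X)\widehat\otimes F(X)\to F(X)$ need not be onto. We give an elementary proof of his theorem in its full form. The main step writes the Rademacher projection as an explicit oscillatory integral and estimates it by Bessel's inequality. This replaces the $K$-convexity theorem on which the original proof rests.

## 1. Introduction

Scalars are real or complex. A Banach space $X$ has property **(P)** if the product map $F(X)\widehat\otimes F(X)\to F(X)$ is onto. A *GT space* is a space from which every operator into $\ell_2$ is $1$-summing. Answering a question of Grønbæk, Pisier proved the following.

**Theorem** (Pisier [11]). *Let $2<q<\infty$.*

*(a) If $X$ has cotype $q$ and contains $\ell_q$ isomorphically, and $X^*$ is a GT space of cotype $2$, then $X$ fails* (P).

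*(b) There is a separable Banach space that fails* (P).

### Previous work

The only proof I know of is the one in [11]. Its main input is a substantial theorem from [9]: if $X^*$ has cotype $2$ and $X$ has finite cotype, then the $K$-convexity constant of every finite rank operator on $X$ is at most a fixed multiple of its norm. Together with an extension property [10, Prop. 1.11], this gives
$$\pi_{q,2}(u)\le K\|u\|\qquad(u\in F(X)).\tag{1}$$
The proof then applies (P) repeatedly, a number of times that grows with $q$. It reaches a contradiction through the König–Retherford–Tomczak-Jaegermann composition theorem, Pietsch's composition theorem, and a result of Dubinsky, Pełczyński and Rosenthal. Part (b) uses the embedding theorem [10, Th. 2.4].

The recent solution of the cotype–cotype conjecture [7] gives a related estimate: uniform decay of the Walsh transform norms of finite rank operators. It works under weaker cotype hypotheses and has a much longer proof. We do not use it.

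### What is new

The contribution is the proof in Sections 2 and 3.

1. We prove (1) without any $K$-convexity theorem, holomorphic semigroups or interpolation theory. The tools are Bessel's inequality and an integration by parts.
2. We deduce the failure of (P) from (1) by testing on one explicit sequence of operators. Property (P) is applied once, for every $q>2$. This replaces the three theorems quoted in the second half of the original proof.

The two remaining inputs, which [11] quotes from [10], are proved in Sections 4 and 5 in the form we need. Those sections follow Pisier's ideas and are included for completeness. Beyond basic functional analysis, we quote only the Khintchine and Kahane inequalities and three textbook facts stated in Section 4. All of these are in [1].

Several ideas have precedents. Averaging noise operators to obtain the Rademacher projection is the standard route to Pisier's logarithmic bound; see [2]. The use of an inner-product kernel in high dimension is inspired by work on strong property (T) by Lafforgue [6] and by de Laat, Mimura and de la Salle [5]. Bounding a finite quantity by a smaller power of itself is a classical extrapolation device; compare [8]. The maximal orthonormal family in Section 3 comes from the usual estimate for Weyl numbers [4].

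### Notation

Let $\Omega_n=\{-1,1\}^n$ carry the uniform probability. For $f:\Omega_n\to X$, put $\|f\|_p=(\mathbb E\|f\|^p)^{1/p}$. Write the Walsh expansion as $f=\sum_A\hat f(A)\varepsilon_A$, where $\varepsilon_A=\prod_{i\in A}\varepsilon_i$. The *Rademacher projection* and the *noise operators* are
$$Rf=\sum_{i=1}^n\hat f(\{i\})\varepsilon_i,\qquad T_cf=\sum_A\Big(\prod_{i\in A}c_i\Big)\hat f(A)\varepsilon_A\quad(c\in[-1,1]^n).$$
We have $T_cf(\varepsilon)=\mathbb E_\theta f(\theta_1\varepsilon_1,\dots,\theta_n\varepsilon_n)$ for independent signs $\theta_i$ of mean $c_i$. Hence $\|T_cf\|_2\le\|f\|_2$. For a scalar $t\in[-1,1]$, write $T_t=T_{(t,\dots,t)}$.

For $x_1,\dots,x_n\in X$, let
$$\|(x_i)\|_w=\sup_{\xi\in X^*,\ \|\xi\|\le1}\Big(\sum_i|\xi(x_i)|^2\Big)^{1/2}.$$
This is the norm of the operator $\ell_2^n\to X$ that sends $e_i$ to $x_i$. The norm $\pi_{q,2}(u)$ is the least $M$ such that $(\sum\|ux_i\|^q)^{1/q}\le M\|(x_i)\|_w$ for all finite families. For $q\ge2$ it is at least $\|u\|$, and it is finite when $u$ has finite rank. The space $X$ has *cotype $q$* if $(\sum\|x_i\|^q)^{1/q}\le C_q(X)\|\sum\varepsilon_ix_i\|_2$ for all finite families.

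We use the hypothesis on $X^*$ only through the following lifting property.

> **(L)** There is $\Lambda$ such that, for all $n$ and all $x_1,\dots,x_n\in X$, some $f:\Omega_n\to X$ satisfies $Rf=\sum\varepsilon_ix_i$ and $\|f\|_2\le\Lambda\|(x_i)\|_w$.

## 2. The summing estimate

**Proposition 1.** *Let $2\le q<\infty$. There is a constant $c_q$ such that, for every operator $u:X\to Y$ with $\pi_{q,2}(u)<\infty$, every $n$ and every $f:\Omega_n\to X$,*
$$\|uRf\|_2\le c_q\,\|u\|^{1/3}\,\pi_{q,2}(u)^{2/3}\,\|f\|_2 .$$

*Proof.* Assume $u\ne0$ and put $M=\pi_{q,2}(u)$. Fix an even integer $N\ge3q$. Let $a,b$ be independent and uniform on $[-1,1]^N$, and set
$$S=\langle a,b\rangle,\qquad U_\lambda=\mathbb E_{a,b}\big[\sin(\pi\lambda S)\,T_{S/N}\big].$$
We prove two claims. First, for some $\gamma>0$ depending only on $N$,
$$\int_0^\infty\lambda\,U_\lambda\,d\lambda=\gamma R.\tag{2}$$
Second,
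$$\|uU_\lambda f\|_2\le\lambda^{-3}M\|f\|_2\qquad(\lambda\ge1).\tag{3}$$
These suffice. Indeed, we also have the trivial bound $\|uU_\lambda f\|_2\le\|u\|\|f\|_2$. Splitting (2) at $\tau=(M/\|u\|)^{1/3}\ge1$ gives
$$\gamma\|uRf\|_2\le\Big(\frac{\tau^2}2\|u\|+\frac M\tau\Big)\|f\|_2=\frac32\|u\|^{1/3}M^{2/3}\|f\|_2 .$$

*Proof of (2).* The variable $S$ is bounded and symmetric, with characteristic function
$$\chi(\lambda)=\mathbb E\,e^{i\pi\lambda S}=\mathbb E\cos(\pi\lambda S)=\Big(\frac1{\pi\lambda}\int_0^{\pi\lambda}\frac{\sin t}t\,dt\Big)^N .$$
Thus $\chi$ is smooth, even and nonnegative, and $\chi(0)=1$. The sine integral and each of its derivatives are bounded, so each derivative $\chi^{(k)}$, $k\ge0$, is $O(\lambda^{-N})$ at infinity.

The operator $U_\lambda$ multiplies the Walsh terms of degree $k$ by $N^{-k}\,\mathbb E[S^k\sin(\pi\lambda S)]$. This is $0$ for even $k$, and it is $(-1)^{(k+1)/2}(\pi N)^{-k}\chi^{(k)}(\lambda)$ for odd $k$. Integration by parts gives
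$$\int_0^\infty\lambda\chi^{(k)}(\lambda)\,d\lambda=-\int_0^\infty\chi^{(k-1)}(\lambda)\,d\lambda .$$
For odd $k\ge3$, the right side equals $\chi^{(k-2)}(0)$, which is $0$ because $\chi$ is even. Only degree $1$ survives, and (2) holds with $\gamma=(\pi N)^{-1}\int_0^\infty\chi>0$.

*Proof of (3).* For continuous $G:[-1,1]^N\to X$ and $y\in\mathbb R^N$, let
$$\widetilde G(y)=\mathbb E_a\big[\sin(\pi\langle a,y\rangle)\,G(a)\big],\qquad\|G\|_2=(\mathbb E_a\|G(a)\|^2)^{1/2}.$$
For fixed $y$, the functions $a\mapsto e^{i\pi\langle a,y+m\rangle}$, $m\in\mathbb Z^N$, are orthonormal, and so are their conjugates. Bessel's inequality, applied to $\xi\circ G$ for $\xi\in X^*$, therefore gives $\|(\widetilde G(y+m))_m\|_w\le\|G\|_2$. Hence
$$\sum_{m\in\mathbb Z^N}\|u\widetilde G(y+m)\|^q\le M^q\|G\|_2^q .$$
Integrating over $y\in[0,1]^N$ gives $\int_{\mathbb R^N}\|u\widetilde G\|^q\le M^q\|G\|_2^q$. For $\lambda\ge1$, the density of $\lambda b$ is at most $\lambda^{-N}\le\lambda^{-3q}$. Therefore
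$$\big(\mathbb E_b\|u\widetilde G(\lambda b)\|^2\big)^{1/2}\le\big(\mathbb E_b\|u\widetilde G(\lambda b)\|^q\big)^{1/q}\le\lambda^{-3}M\|G\|_2.\tag{4}$$

To apply this, we separate $a$ from $b$ in $T_{S/N}$. Let $j:\{1,\dots,n\}\to\{1,\dots,N\}$ be a uniformly random map, and write $a\circ j=(a_{j(i)})_{i\le n}$. For fixed $a,b$, the numbers $a_{j(i)}b_{j(i)}$ are independent with mean $S/N$. Comparing Walsh multipliers, we get
$$T_{S/N}=\mathbb E_j\,T_{b\circ j}T_{a\circ j}.$$
Put $G_{j,\varepsilon}(a)=(T_{a\circ j}f)(\varepsilon)$ and $g_{j,b}(\varepsilon)=u\widetilde G_{j,\varepsilon}(\lambda b)$. Then $uU_\lambda f=\mathbb E_{j,b}\,T_{b\circ j}\,g_{j,b}$. Since noise operators are contractions, (4) gives
$$\begin{aligned}\|uU_\lambda f\|_2^2&\le\mathbb E_{j,b}\|g_{j,b}\|_2^2=\mathbb E_{j,\varepsilon}\,\mathbb E_b\|u\widetilde G_{j,\varepsilon}(\lambda b)\|^2\\&\le\lambda^{-6}M^2\,\mathbb E_{j,a}\|T_{a\circ j}f\|_2^2\le\lambda^{-6}M^2\|f\|_2^2.\qquad\square\end{aligned}$$

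**Corollary 2.** *If $X$ has cotype $q$ and property* (L), *then* (1) *holds for some $K$.*

*Proof.* Let $u:X\to X$ have finite rank, so that $M=\pi_{q,2}(u)<\infty$. Given $(x_i)$, take $f$ from (L). With $C=C_q(X)\,c_q\,\Lambda$,
$$\Big(\sum\|ux_i\|^q\Big)^{1/q}\le C_q(X)\|uRf\|_2\le C\|u\|^{1/3}M^{2/3}\|(x_i)\|_w .$$
Thus $M\le C\|u\|^{1/3}M^{2/3}$, and so $M\le C^3\|u\|$. For each fixed family $(x_i)$, the resulting inequality passes to norm limits in $u$. $\square$

## 3. Failure of (P)

**Proposition 3.** *Let $2<q<\infty$. If $X$ contains $\ell_q$ isomorphically and satisfies* (1), *then $X$ fails* (P).

*Proof.* Fix an operator $J:\ell_q\to X$ with $\|Jy\|\ge\|y\|$ for all $y$. The space $L_q(\Omega_n)$ embeds isometrically in $\ell_q$. Khintchine's inequality for its coordinate functions therefore gives operators $A=A_n:\ell_2^n\to X$ with $\|A\|\le1$ and $\|Ae_i\|\ge c$ for all $i$, where $c>0$ does not depend on $n$.

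Choose norm-one functionals $\xi_i$ with $\xi_i(Ae_i)=\|Ae_i\|$. Define a finite rank operator $u_n$ and a continuous seminorm $p_n$ on $F(X)$ by
$$u_nx=J(\xi_1(x),\dots,\xi_n(x),0,\dots),\qquad p_n(u)=\frac1n\sum_{i=1}^n\|uAe_i\| .$$
Then
$$\|u_n\|\le\|J\|n^{1/q},\qquad p_n(u_n)\ge c.\tag{5}$$

We show that $p_n$ is small on products. Let $v,w\in F(X)$ have norm at most $1$, and let $\delta>0$. Take a maximal, possibly empty, orthonormal family $h_1,\dots,h_k$ in $\ell_2^n$ with $\|wAh_l\|>\delta$ for all $l$. Let $Q$ be the orthogonal projection onto its span. Since $\|(Ah_l)\|_w\le1$, applying (1) to $w$ gives $k\le(K/\delta)^q$. By maximality, $\|wA(I-Q)\|\le\delta$.

Now split $e_i=Qe_i+(I-Q)e_i$. Using $\sum_i\|Qe_i\|^2=k$, Hölder's inequality, and (1) for $v$, we obtain
$$\begin{aligned}p_n(vw)&\le\frac1n\sum_i\|Qe_i\|+\frac1n\sum_i\|vwA(I-Q)e_i\|\\&\le(K/\delta)^{q/2}n^{-1/2}+K\delta\,n^{-1/q}.\end{aligned}\tag{6}$$

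Suppose that (P) holds. By the open mapping theorem, there is $D$ such that every $u\in F(X)$ is a sum $\sum_sv_sw_s$ with $v_s,w_s\in F(X)$ and $\sum_s\|v_s\|\|w_s\|\le D\|u\|$. For $u=u_n$, (5) and (6) give
$$c\le D\|J\|\Big((K/\delta)^{q/2}\,n^{1/q-1/2}+K\delta\Big).$$
Let $n\to\infty$ and then $\delta\to0$. Since $q>2$, we get $c\le0$, a contradiction. $\square$

## 4. Proof of part (a)

By Corollary 2 and Proposition 3, it remains to verify (L). This is one direction of [10, Prop. 1.11]. Write $\pi_2=\pi_{2,2}$, and let $\pi_1$ be the $1$-summing norm. We use three textbook facts [1].

- $\pi_2\le\pi_1$.
- For $V:\ell_2^n\to Y$ and $W:Y\to\ell_2^n$, one has $|\operatorname{tr}(WV)|\le\pi_2(W)\pi_2(V)$.
- In a space of finite cotype, $\|\sum g_iy_i\|_2$ and $\|\sum\varepsilon_iy_i\|_2$ are equivalent, with constants depending only on the space. Here the $g_i$ are independent standard Gaussian variables over the scalar field.

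**Lemma 4.** *If $X^*$ is a GT space of cotype $2$, then $X$ has* (L).

*Proof.* The implied constants below depend only on $X$. Given $x_1,\dots,x_n\in X$ and $\xi_1,\dots,\xi_n\in X^*$, define $W:X^*\to\ell_2^n$ by $W\xi=(\xi(x_i))_i$, and $V:\ell_2^n\to X^*$ by $Ve_i=\xi_i$. The GT property and the closed graph theorem give
$$\pi_2(W)\le\pi_1(W)\lesssim\|W\|=\|(x_i)\|_w .$$

Let $(h_l)$ be a finite family in $\ell_2^n$ with $\|(h_l)\|_w\le1$. The vector $\sum g_lh_l$ has covariance at most $I$, so adding a suitable independent centred Gaussian vector makes it standard. Cotype $2$ and Jensen's inequality give
$$\Big(\sum\|Vh_l\|^2\Big)^{1/2}\lesssim\Big\|\sum g_lVh_l\Big\|_2\le\Big\|\sum g_i\xi_i\Big\|_2\lesssim\Big\|\sum\varepsilon_i\xi_i\Big\|_2 .$$
Thus $\pi_2(V)\lesssim\|\sum\varepsilon_i\xi_i\|_2$, and
$$\Big|\sum\xi_i(x_i)\Big|=|\operatorname{tr}(WV)|\lesssim\|(x_i)\|_w\Big\|\sum\varepsilon_i\xi_i\Big\|_2 .$$

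The functions $\sum\varepsilon_i\xi_i$ form the annihilator of $\ker R$ in $L_2(\Omega_n;X)^*=L_2(\Omega_n;X^*)$. By Hahn–Banach, the distance from $\sum\varepsilon_ix_i$ to $\ker R$ is $\lesssim\|(x_i)\|_w$. This is (L). $\square$

Part (a) is proved.

## 5. Proof of part (b)

As in [11], part (b) follows from (a) and [10, Th. 2.4]. To avoid quoting that theorem, we construct a separable space of cotype $q$ that contains $\ell_q$ and has (L). By Corollary 2 and Proposition 3, such a space fails (P). The construction is Pisier's iteration [10] of Kislyakov's pushout [3].

Let $Z=L_1(\Omega_n)$, and let $H\subset Z$ be the span of the coordinate functions $\rho_1,\dots,\rho_n$. By Khintchine's inequality,
$$\|h\|_{L_1}\le\|h\|_{L_2}\le2\|h\|_{L_1}\qquad(h\in H).\tag{7}$$
Call a space *$C$-good* if $(\sum\|z_k\|^q)^{1/q}\le C\|\sum\varepsilon_kz_k\|_1$ for all finite families in it. By the Khintchine and Minkowski inequalities, $Z$ is $2$-good.

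**Lemma 5.** *There is an absolute constant $B$ such that any $y_1,\dots,y_m\in Z/H$ have representatives $b_k\in Z$ with $\|\sum\varepsilon_kb_k\|_1\le B\|\sum\varepsilon_ky_k\|_1$.*

*Proof.* Choose an odd function $g:\Omega_m\to Z$ such that $g(\varepsilon)$ is a representative of $\sum\varepsilon_ky_k$ of least norm. Then $b_k=\hat g(\{k\})$ represents $y_k$. The function $r=g-Rg$ takes values in $H$ and has only Walsh terms of degree at least $3$. By (7) and Parseval's identity, $\|T_{1/2}r\|_2\le\frac28\|r\|_2$. Since $I-2T_{1/2}$ annihilates $Rg$,
$$\tfrac12\|r\|_2\le\|r-2T_{1/2}r\|_2=\|g-2T_{1/2}g\|_2\le3\|g\|_2 .$$
Hence $\|\sum\varepsilon_kb_k\|_2=\|g-r\|_2\le7\|g\|_2=7\|\sum\varepsilon_ky_k\|_2$. Finally, Kahane's inequality says that $\|\sum\varepsilon_ky_k\|_2\le\kappa\|\sum\varepsilon_ky_k\|_1$ with an absolute constant $\kappa$. Take $B=7\kappa$. $\square$

Put $\eta=1/(2+2B)$. Since $\ell_q$ has cotype $q$, Kahane's inequality lets us fix $C\ge4B$ such that $\ell_q$ is $C$-good.

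**Lemma 6.** *Let $E$ be a separable $C$-good Banach space, and let $x_1,\dots,x_n\in E$. Then $E$ embeds isometrically in a separable $C$-good Banach space $E'$ for which some $f:\Omega_n\to E'$ satisfies $Rf=\sum\varepsilon_ix_i$ and $\|f\|_2\le(2/\eta)\|(x_i)\|_w$.*

*Proof.* We may assume by scaling that $\|(x_i)\|_w=\eta/2$. By (7), the operator $v:H\to E$ with $v\rho_i=x_i$ has norm at most $\eta\le1$. Let
$$E'=(Z\oplus_1E)\big/\{(h,-vh):h\in H\},$$
and write $[b,e]$ for the class of $(b,e)$. The map $e\mapsto[0,e]$ is isometric, because $\|h\|+\|e-vh\|\ge\|e\|$. The function $f(\sigma)=[2^n\mathbf 1_{\{\sigma\}},0]$ takes values in the unit ball, and $\hat f(\{i\})=[\rho_i,0]=[0,x_i]$.

It remains to show that $E'$ is $C$-good. Let $z_k=[b_k,e_k]$ for $k\le m$. We can change $b_k$ by any element of $H$ if we adjust $e_k$ accordingly. So we may assume that the $b_k$ are the representatives of the classes $b_k+H$ given by Lemma 5.

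For each $\varepsilon$, choose $r(\varepsilon)\in H$ attaining the quotient norm of $\sum\varepsilon_kz_k$. Then $\|\sum\varepsilon_kz_k\|_1=\alpha+\beta$, where
$$\alpha=\Big\|\sum\varepsilon_kb_k+r\Big\|_1,\qquad\beta=\Big\|\sum\varepsilon_ke_k-vr\Big\|_1 .$$
By the choice of the $b_k$, we have $\|\sum\varepsilon_kb_k\|_1\le B\alpha$. Hence $\|r\|_1\le(1+B)\alpha$, and so $\|\sum\varepsilon_ke_k\|_1\le\beta+\alpha/2$. Therefore
$$\begin{aligned}\Big(\sum\|z_k\|^q\Big)^{1/q}&\le\Big(\sum\|b_k\|^q\Big)^{1/q}+\Big(\sum\|e_k\|^q\Big)^{1/q}\\&\le2B\alpha+C(\beta+\alpha/2)\le C(\alpha+\beta).\qquad\square\end{aligned}$$

Starting from $E_0=\ell_q$, use Lemma 6 to build $E_0\subset E_1\subset\cdots$, and choose increasing countable dense sets $D_s\subset E_s$ along the way. We arrange that every finite tuple from every $D_s$ is treated at some step. To do so, partition the steps in advance into infinite sets $I_s\subset\{s,s+1,\dots\}$, and use the steps in $I_s$ for the tuples from $D_s$.

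Let $X$ be the completion of $\bigcup_sE_s$. It is separable and contains $\ell_q$. It is $C$-good, so it has cotype $q$.

To check (L), let $x_1,\dots,x_n\in X$ be not all zero. Choose a treated tuple $(x_i')$ with $\sum\|x_i-x_i'\|\le\|(x_i)\|_w$, and let $f'$ be the function that Lemma 6 provides for it. Then $f=f'+\sum\varepsilon_i(x_i-x_i')$ satisfies
$$Rf=\sum\varepsilon_ix_i,\qquad\|f\|_2\le(4/\eta+1)\|(x_i)\|_w .$$
Thus $X$ has (L), and part (b) is proved. $\square$

## References

1. J. Diestel, H. Jarchow and A. Tonge, *Absolutely Summing Operators*, Cambridge University Press, 1995.
2. S. Iyer, A. Rao, V. Reis, T. Rothvoss and A. Yehudayoff, An elementary exposition of Pisier's inequality, arXiv:2009.10754.
3. S. V. Kislyakov, On spaces with "small" annihilators, *Zap. Nauchn. Sem. LOMI* 65 (1976), 192–195.
4. H. König, *Eigenvalue Distribution of Compact Operators*, Birkhäuser, 1986.
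5. T. de Laat, M. Mimura and M. de la Salle, On strong property (T) and fixed point properties for Lie groups, arXiv:1508.05860.
6. V. Lafforgue, Propriété (T) renforcée banachique et transformation de Fourier rapide, *J. Topol. Anal.* 1 (2009), 191–206.
7. OpenAI, The cotype–cotype conjecture under the approximation property, preprint, 23 September 2026, github.com/openai/math.
8. G. Pisier, *Factorization of Linear Operators and Geometry of Banach Spaces*, CBMS Regional Conference Series 60, American Mathematical Society, 1986.
9. G. Pisier, On the duality between type and cotype, in *Martingale Theory in Harmonic Analysis and Banach Spaces* (Cleveland, 1981), Lecture Notes in Mathematics 939, Springer, 131–144.
10. G. Pisier, Counterexamples to a conjecture of Grothendieck, *Acta Math.* 151 (1983), 181–208.
11. G. Pisier, On a question of Niels Grønbæk, arXiv:math/9908049 (1999).
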